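\documentclass{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=false]{hyperref}
\usepackage{enumitem}
\usepackage{parskip}

\title{Reducing Hilbert's Tenth Problem to B\"uchi Arithmetic in Two Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CG}{\mathcal G}
\newcommand{\CB}{\mathcal B}
\newcommand{\Nm}{\mathrm{Nm}}

\begin{document}

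\begin{abstract}
Let $k$ and $\ell$ be multiplicatively independent integers with a common factor, and let $V_k(x)$ be the largest power of $k$ dividing $x$. We prove that the existential theory of $(\BN, +, V_k, V_\ell)$ is undecidable, by showing that every recursively enumerable set is existentially definable up to scaling. Together with Nieuwveld's recent theorem for coprime bases, this settles the decidability of existential B\"uchi arithmetic for every pair of bases. We also prove that no algorithm decides whether an automaton reading three numbers in binary accepts a triple of powers of ten, and we prove an undecidability theorem for $F$-automata which applies to Gaussian bases.
\end{abstract}

\maketitle

\section{Introduction}
The terminology of this introduction is explained in Section 2.

The study of automata in two bases begins with a theorem proved by Cobham \cite{Cobham} for $r = 1$ and by Semenov \cite{Semenov} in general:

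\begin{thm}\label{cobham}
If $k, \ell \geq 2$ are multiplicatively independent, then every subset of $\BN^r$ which is both $k$-automatic and $\ell$-automatic is Presburger definable.
\end{thm}

Versions of this theorem have recently been obtained for Gaussian integers by Bustos-Gajardo, Fokkink, and Yassawi \cite{BFY}, answering a conjecture of Hansel and Safer \cite{HanselSafer}, for orders in number fields by Chiera and Safer \cite{ChieraSafer}, and for certain commuting integer matrices $F$ and $G$ by Burnett \cite{Burnett}.

These results concern one set described in two bases. The strong forms of Cobham's Theorem concern what happens when conditions in the two bases are combined. The $k$-automatic sets are those definable in B\"uchi arithmetic $(\BN, +, V_k)$, whose theory is decidable \cite{Buchi, BHMV}. For multiplicatively independent $k$ and $\ell$, Villemaire \cite{Villemaire} proved in 1992 that the theory of $(\BN, +, V_k, V_\ell)$ is undecidable. B\`es \cite{Bes} replaced $V_\ell$ by the set $\ell^\BN$ of powers of $\ell$. Hieronymi and Schulz \cite{HS} went on to replace $V_k$ and $V_\ell$ by any $k$-automatic set and any $\ell$-automatic set, provided neither is Presburger definable.

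All of these proofs alternate quantifiers. They leave open the most basic question, whether one can decide if a system of constraints has a solution. Here the known results point toward decidability. Karimov, Luca, Nieuwveld, Ouaknine, and Worrell \cite{KLNOW} proved that the existential theory of $(\BN, +, k^\BN, \ell^\BN)$ is decidable for all $k$ and $\ell$, and Nieuwveld \cite{Nieuwveld} proved that the existential theory of $(\BN, +, V_k, V_\ell)$ is decidable when $k$ and $\ell$ are coprime. Our main result is that in every remaining case of Villemaire's structure the answer is the opposite one.

\begin{thm}\label{intro1}
Let $k, \ell \geq 2$ be integers such that:
\begin{itemize}
\item $k$ and $\ell$ are multiplicatively independent.
\item $\gcd(k, \ell) > 1$.
\end{itemize}
Then for every recursively enumerable $W \subseteq \BN^n$ there is a set $X \subseteq \BN^n \times \BN_{>0}$, existentially definable in $(\BN, +, V_k, V_\ell)$, with $W = \{x/e : (x, e) \in X\}$. In particular, the existential theory of $(\BN, +, V_k, V_\ell)$ is undecidable.
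\end{thm}

With Nieuwveld's theorem, it follows that this existential theory is decidable if and only if $k$ and $\ell$ are coprime or multiplicatively dependent. Thus it is decidable for binary and ternary, and undecidable for binary and decimal.

The formulas in Theorem \ref{intro1} have many variables. If we allow an arbitrary automaton in one of the bases, then for many pairs three variables are enough, and all we need from the other base is its set of powers.

\begin{thm}\label{intro2}
Let $k, m \geq 2$ be coprime and let $\ell = km$. Then no algorithm decides whether a given $k$-automatic subset of $\BN^3$ contains a triple of powers of $\ell$.
\end{thm}

Albayrak and Bell \cite{AB} observe that intersections of automatic sets in two bases encode hard Diophantine questions, such as Erd\H{o}s' conjecture on the ternary digits of powers of two. Theorem \ref{intro2} shows that the corresponding questions about the binary digits of three powers of ten cannot all be answered by one algorithm.

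Finally, we turn to $F$-automata. The first two assumptions below hold under the first two hypotheses of Burnett's theorems, and the third is the analogue of a common factor.

\begin{thm}\label{intro3}
Let $F, G \in M_{d \times d}(\BZ)$ be such that:
\begin{itemize}
\item $F$ and $G$ are simultaneously diagonalizable over $\BC$.
\item Every eigenvalue of $F$ has modulus $\lambda > 1$, every eigenvalue of $G$ has modulus $\mu > 1$, and $\det(F^m - G^n) \neq 0$ for all $m, n \geq 1$.
\item $F\BZ^d + G\BZ^d \neq \BZ^d$.
\end{itemize}
Then there exist $r \geq 1$ and a $G$-automatic set $Y \subseteq (\BZ^d)^r$ such that no algorithm decides whether a given $F$-automatic subset of $(\BZ^d)^r$ meets $Y$.
\end{thm}

Two ideas are taken from earlier work. Storing arbitrary finite data in powers by means of Kronecker's Theorem is central to \cite{HS}. Checking a computation by comparing a word with a shifted copy of itself is the method of Endrullis, Shallit, and Smith \cite{ESS}. What we add is a way to work with the stored data without universal quantifiers: a common prime factor supplies an existential certificate that one block of digits is much longer than the next.

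Section 2 fixes notation and collects standard tools. Theorems \ref{intro1}, \ref{intro2}, and \ref{intro3} are proven in Sections 3, 4, and 5 respectively. Section 6 contains the classification of all pairs of bases, some consequences for decimal and Gaussian bases, and the cases we leave open.

\section{Preliminaries and Notation}
We take $0 \in \BN$, and write $v_p$ for the $p$-adic valuation. Two numbers $k$ and $\ell$ are multiplicatively independent if $k^a \neq \ell^b$ for all $a, b \geq 1$. For $x \geq 1$, $V_k(x)$ is the largest power of $k$ dividing $x$, and we set $V_k(0) = 1$.

We allow the symbols $0$, $1$, and $<$ in formulas over $(\BN, +, V_k, V_\ell)$. A formula is \textit{existential} if it consists of existential quantifiers followed by a quantifier-free formula, and the \textit{existential theory} is the set of true existential sentences. Existentially definable relations include all linear equations and inequalities over $\BZ$, and are closed under conjunction, disjunction, and existential quantification.

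A number $K \geq 1$ is a power of $k$ exactly when $V_k(K) = K$. For such $K$, we have $K \mid x$ exactly when $x = 0$ or $V_k(x) \geq K$. Hence the congruence $x \equiv y \pmod K$ and the remainder $x \bmod K$ are existentially definable when $K$ ranges over powers of $k$, and likewise over powers of $\ell$. A power of $k$ is a power of $k^i$ exactly when it is congruent to $1$ modulo $k^i - 1$, so all of these relations are also available for the bases $k^i$ and $\ell^j$.

A set $X \subseteq \BN^r$ is \textit{$k$-automatic} if a finite automaton, reading $r$ base $k$ expansions in parallel, accepts exactly the elements of $X$. These sets include the graphs of $+$, $<$, and $V_k$, and are effectively closed under first-order definitions \cite{BHMV}. In decision problems, automatic sets and regular languages are always given by automata.

For the matrix setting we follow \cite{BellMoosa, Burnett}. Let $\Gamma$ be a free abelian group of finite rank, and let $F$ be an endomorphism of $\Gamma$ whose eigenvalues all have modulus greater than $1$. For a word $w = d_{n-1} \cdots d_0$ over a finite subset of $\Gamma$, its value is $[w]_F = \sum_i F^i d_i$. A finite set $D \ni 0$ is a \textit{complete digit set} if every element of $\Gamma$ is the value of a word over $D$.

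\begin{defn}
A set $X \subseteq \Gamma$ is \textit{$F$-automatic} if $\{w \in D^* : [w]_F \in X\}$ is regular for some complete digit set $D$. For subsets of $\Gamma^r$, we let $F$ act on each coordinate.
\end{defn}

Complete digit sets exist for all the maps we consider. The next lemma is the usual carry argument; see \cite[Section 3]{Burnett} for both facts.

\begin{lemma}\label{closure}
If $\CL$ is a regular language over any finite subset of $\Gamma$, then its set of values $[\CL]_F$ is $F$-automatic with respect to every complete digit set, effectively in $\CL$. Consequently the graph of addition is $F$-automatic, and the $F$-automatic subsets of the powers of $\Gamma$ are effectively closed under first-order definitions.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i<n} F^i(d_i - d_i') = 0$, with the digits taken from fixed finite sets. The carries $F^{-j}\sum_{i<j} F^i(d_i - d_i')$ lie in $\Gamma$, and they are bounded because $\sum_j \|F^{-j}\|$ converges. So an automaton reading from right to left can test whether two words of equal length have equal value. A word $w$ has its value in $[\CL]_F$ if and only if some word of $0^*w$ has the same length and value as some word of $0^*\CL$, and this is therefore a regular condition on $w$.

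The graph of addition is the set of values of all words in the digits $(d, d', d + d')$ with $d, d' \in D$. Closure under Boolean operations and products follows from the definition, and closure under projections follows from the first assertion.
\end{proof}

We use Kronecker's Theorem in the following form, which holds because $\log \ell / \log k$ is irrational.

\begin{lemma}\label{kronecker}
Let $k, \ell \geq 2$ be multiplicatively independent, and let $I \subseteq (0, \infty)$ be a non-empty open interval. Every infinite arithmetic progression in $\BN$ contains arbitrarily large $n$ such that $\ell^n / k^j \in I$ for some $j \in \BN$.
\end{lemma}

In Sections 4 and 5 we reduce from a variant of a problem of Endrullis, Shallit, and Smith \cite{ESS}. The proof of its undecidability is essentially theirs.

\begin{defn}
A word $(e_0, e_0') \cdots (e_{T-1}, e_{T-1}')$ over $\{0,1\}^2$ is an \textit{echo} with \textit{delay} $w \geq 1$ if $e_i' = 0$ for $i < w$ and $e_i' = e_{i-w}$ for $i \geq w$.
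\end{defn}

Adding or deleting an initial letter $(0,0)$ does not affect whether a word is an echo.

\begin{lemma}\label{echolemma}
No algorithm decides whether a given regular language $\CL$ over $\{0,1\}^2$, all of whose words begin with $(1,0)$, contains an echo.
\end{lemma}

\begin{proof}
Take a Turing machine with a one-way infinite tape and a non-halting initial state. Write its configurations as words, padded on the right by any number of blanks. Write $\gamma' \vdash \gamma$ if $|\gamma'| = |\gamma|$ and $\gamma$ follows from $\gamma'$ in one step. An automaton reading both words in parallel can check this. With new symbols $\#$ and $\square$, consider the words whose two tracks are
\begin{align*}
\#\gamma_0\#\gamma_1\# \cdots \#\gamma_t\# \qquad \text{and} \qquad \square^{|\gamma_0|+1}\#\gamma_0'\# \cdots \#\gamma_{t-1}'\#,
\end{align*}
where $t \geq 1$, $\gamma_0$ is an initial configuration on blank input, $\gamma_{i-1}' \vdash \gamma_i$ for $1 \leq i \leq t$, and $\gamma_t$ is halting. These form a regular language. Obtain $\CL$ from it by replacing $\square$ with $0^s$ and the other symbols with distinct binary words of length $s$ beginning with $1$, for a suitable $s$.

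If a word of $\CL$ is an echo, its delay is the position of the first $1$ on the second track, which is $s(|\gamma_0| + 1)$. It follows that the word is an echo if and only if $\gamma_i' = \gamma_i$ for all $i < t$. So $\CL$ contains an echo if and only if the machine halts.
\end{proof}

\section{Encoding of Diophantine Equations}
\begin{thm}\label{mainresult1}
Let $k, \ell \geq 2$ be integers such that:
\begin{itemize}
\item $k$ and $\ell$ are multiplicatively independent.
\item $\gcd(k, \ell) > 1$.
\end{itemize}
Then for every recursively enumerable $W \subseteq \BN^n$ there is a set $X \subseteq \BN^n \times \BN_{>0}$, existentially definable in $(\BN, +, V_k, V_\ell)$, with $W = \{x/e : (x, e) \in X\}$. In particular, the existential theory of $(\BN, +, V_k, V_\ell)$ is undecidable.
\end{thm}

We first describe the idea. For any number $c$, there is a power $P$ of $\ell$ whose base $k$ expansion begins with a $1$, then a run of zeroes, then the digits of $c$, and then another run of zeroes. Using $V_\ell$ we can say that $Q = uP$ for some integer $u$. If $u$ is short compared with the two runs, the expansion of $Q$ displays first $u$ and then $uc$, so a multiplication has taken place. The difficulty is to state existentially that $u$ is short, since an automaton cannot compare the lengths of two blocks of digits. This is the only place where the common factor is needed. Once it is done, we pack all the unknowns of a Diophantine system into the single multiplier $c$.

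\begin{defn}
Let $\CG$ be a set of triples $(a, b, c) \in \BN^3$ with $a < b < c$. We call $\CG$ a \textit{weak gauge} if there are a real $\tau > 0$ and an integer $M \geq 1$ such that for all $a < b < c$,
\begin{align*}
b - a \geq M(c - b) \implies (a, b, c) \in \CG \implies b - a \geq \tau(c - b).
\end{align*}
We call $\CG$ a \textit{gauge} with constant $M$ if this holds with $\tau = 2$.
\end{defn}

\begin{lemma}\label{iterate}
Let $\CG$ be a weak gauge. For $s \geq 1$, let $\CG_s$ be the set of $(a, b, c)$ for which there exist $a = a_0 < a_1 < \cdots < a_s = b$ with $(a_{i-1}, a_i, c) \in \CG$ for $1 \leq i \leq s$. Then $\CG_s$ is a gauge for some $s$.
\end{lemma}

\begin{proof}
Choose $s$ with $(1 + \tau)^s \geq 3$. If $(a, b, c) \in \CG_s$, then $c - a_{i-1} \geq (1 + \tau)(c - a_i)$ for each $i$. Hence $c - a \geq 3(c - b)$, that is, $b - a \geq 2(c - b)$.

Conversely, suppose that $b - a \geq (M+1)^s(c - b)$. Put $a_0 = a$ and $a_i = c - (M+1)^{s-i}(c - b)$ for $1 \leq i \leq s$. Then $a_i - a_{i-1} \geq M(c - a_i)$ for each $i$, so $(a, b, c) \in \CG_s$.
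\end{proof}

Fix a prime $p$ dividing both $k$ and $\ell$. We will use $V_k$ and $V_\ell$ only through the relations listed in Section 2, so we may replace $k$ and $\ell$ by $k^{v_p(\ell)}$ and $\ell^{v_p(k)}$. These are distinct by multiplicative independence. After exchanging them if necessary, we may assume until the end of the proof of Theorem \ref{mainresult1} that
\begin{align*}
v_p(k) = v_p(\ell) \geq 1 \qquad \text{and} \qquad k < \ell.
\end{align*}

\begin{lemma}\label{sync}
The set $\{(k^n, \ell^n) : n \in \BN\}$ is existentially definable.
\end{lemma}

\begin{proof}
For powers $K$ of $k$ and $L$ of $\ell$, ask that there be $z$ with
\begin{align*}
z \equiv iK \pmod{kK} \qquad \text{and} \qquad z \equiv jL \pmod{\ell L}
\end{align*}
for one of the finitely many pairs of digits $i < k$ and $j < \ell$ which are both prime to $p$. This implies $v_p(K) = v_p(z) = v_p(L)$, so the exponents of $K$ and $L$ agree. Conversely, if $K = k^n$ and $L = \ell^n$, take $z = \mathrm{lcm}(k, \ell)^n$. Then $z/K$ and $z/L$ are integers prime to $p$, as required.
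\end{proof}

\begin{lemma}\label{gaugelemma}
There is a gauge $\CG$ such that $\{(k^a, k^b, k^c) : (a, b, c) \in \CG\}$ is existentially definable.
\end{lemma}

\begin{proof}
By Lemma \ref{iterate}, it is enough to find a weak gauge with this property. Let $\CG$ consist of the triples $a < b < c$ for which there exist $x, y \in \BN$ with
\begin{align*}
0 < x \leq \ell^b, \qquad \ell^a \mid x, \qquad \ell^c \mid y, \qquad k^c \mid x + y.
\end{align*}
By Lemma \ref{sync}, this is an existential condition on $(k^a, k^b, k^c)$.

Suppose that $x$ and $y$ exist. The last two conditions give $v_p(x) \geq c\,v_p(\ell)$, so the positive integer $x/\ell^a$ is divisible by $p^{c-a}$. Thus $2^{c-b} \leq x/\ell^a \leq \ell^{b-a}$, and we may take $\tau = \log 2/\log \ell$.

Now choose $M$ with $(\ell/k)^M \geq k$, and suppose that $b - a \geq M(c - b)$. Put $x = \ell^a k^{c-a}$. Then $x/\ell^b = k^{c-b}(k/\ell)^{b-a} \leq 1$. Also $x$ is divisible by $\gcd(k, \ell)^c = \gcd(k^c, \ell^c)$, so the congruences $y \equiv 0 \pmod{\ell^c}$ and $y \equiv -x \pmod{k^c}$ have a common solution in $\BN$. Hence $(a, b, c) \in \CG$.
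\end{proof}

Fix this gauge and its constant $M$. We call a triple of powers $(k^a, k^b, k^c)$ \textit{gauged} if $(a, b, c) \in \CG$. Every gauged triple $(K_1, K_2, K_3)$ satisfies $K_1K_3 \leq K_2^2$.

\begin{prop}\label{scalar}
There is an existential formula $\Pi(\pi; v, w)$, in which the tuple of variables $\pi$ includes variables $B$, $C$, and $E$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\Pi(\pi; v, w)$ holds, then $B$ and $E$ are powers of $k$, and $(v, w) = (uB, uC)$ for some $u \in \BN$.
\item For all integers $c, U \geq 1$, there is a value of $\pi$ with $C = cE$ such that $\Pi(\pi; uB, uC)$ holds for all $0 \leq u \leq U$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi = (P, A, E, A', B, D, C, r)$, and let $\Pi$ state the following.
\begin{enumerate}[label=(\roman*)]
\item $A < E < A' < B < D$ are powers of $k$, and $(A, E, D)$ and $(A', B, D)$ are gauged.
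\item $P$ is a power of $\ell$, and $P = B + C + r$ with $E \mid C$, $r < A$, and $C + r < A'$.
\item There exist $Q$ and $r'$ with $P \mid Q$, $Q < D$, and
\begin{align}
Q = v + w + r', \qquad B \mid v, \qquad w + r' < B, \qquad E \mid w, \qquad r' < E. \label{decomp}
\end{align}
\end{enumerate}
Assume (i) and (ii), and let $Q = uP < D$. Then $u < D/B < D/E$, and so
\begin{align*}
u(C + r) < \frac{DA'}{B} \leq B \qquad \text{and} \qquad ur < \frac{DA}{E} \leq E.
\end{align*}
Therefore $(v, w, r') = (uB, uC, ur)$ is a solution of \eqref{decomp}. It is the only one, since \eqref{decomp} forces $w + r' = Q \bmod B$ and $r' = Q \bmod E$. This proves (a).

For (b), choose $h_0$ and $h_2$ with $k^{h_0} > 2U$ and $k^{h_2} > c$. Put $h_1 = Mh_0$, $h_3 = M(h_0 + h_1 + h_2)$, and $H = k^{h_3}(k^{h_1 + h_2} + c)$. By Lemma \ref{kronecker}, there are powers $P$ of $\ell$ and $A$ of $k$ with $H < P/A < H + 1$. Define
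\begin{align*}
E = k^{h_3}A, \qquad A' = k^{h_2}E, \qquad B = k^{h_1}A', \qquad D = k^{h_0}B, \qquad C = cE.
\end{align*}
Then (i) holds by the choice of $h_1$ and $h_3$. Since $HA = B + C$, the number $r = P - B - C$ satisfies $0 < r < A$, and $C + r < (c+1)E \leq A'$. So (ii) holds. Finally $P < 2B$, so $uP < D$ whenever $u \leq U$, and the previous paragraph shows that (iii) holds with $(v, w) = (uB, uC)$.
\end{proof}

The proposition multiplies by only one number, and it writes the input and output in different places. To move numbers from one place to another, we lay out equally spaced markers in both places. Fix an integer $R \geq 2$.

\begin{defn}\label{griddef}
A \textit{grid} consists of a value of $\pi$ and powers $S_0 < S_1 < \cdots < S_{R+1}$ and $B_0, \ldots, B_R$ of $k$, such that
\begin{align}
C \equiv S_0 + S_1 \pmod{S_2}, \label{gridcong}
\end{align}
and such that for each $0 \leq j \leq R$ there exists $C_j$ with $\Pi(\pi; B_j, C_j)$ and $C_j \equiv S_j + S_{j+1} \pmod{kS_{j+1}}$. The \textit{ratio} of the grid is $S = S_1/S_0$.

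A \textit{code} on this grid is a tuple $(y^{(0)}, \ldots, y^{(R)}, y^*)$ for which there exist $v_j, w_j$ $(0 \leq j < R)$ with $y^* = w_0$ and
\begin{gather*}
\Pi(\pi; v_j, w_j), \qquad B_j \mid v_j, \qquad v_j < B_{j+1}, \\
y^{(j)} = w_j \bmod S_{j+1}, \qquad y^{(j)} + y^{(j+1)} = w_j \bmod S_{j+2}.
\end{gather*}
\end{defn}

Being a grid and being a code on it are existential conditions. The ratio $S$ does not appear in either of them.

\begin{lemma}\label{gridlemma}
In a grid with ratio $S$, we have $S_j = S^jS_0$ and $B_j = S^jB$ for all $j$. Every code on the grid is of the form
\begin{align}
(tS_0, tS_1, \ldots, tS_R, tC) \label{codeform}
\end{align}
for an integer $0 \leq t < S$, which we call its value.
\end{lemma}

\begin{proof}
By Proposition \ref{scalar}(a), $(B_j, C_j) = (u_jB, u_jC)$ for an integer $u_j$, which must be a power of $k$. By \eqref{gridcong}, the two lowest non-zero base $k$ digits of $u_jC$ have place values $u_jS_0$ and $u_jS_1$. By the congruence for $C_j$, they have place values $S_j$ and $S_{j+1}$. So $S_j = u_jS_0$ and $S_{j+1} = u_jS_1 = SS_j$. By induction $S_j = S^jS_0$, and then $u_j = S^j$.

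In a code, we therefore have $v_j = t_jS^jB$ with $0 \leq t_j < S$. By Proposition \ref{scalar}(a) and \eqref{gridcong},
\begin{align*}
w_j = t_jS^jC \equiv t_jS_j + t_jS_{j+1} \pmod{S_{j+2}}.
\end{align*}
Since $t_jS_j < S_{j+1}$ and $t_jS_j + t_jS_{j+1} < S_{j+2}$, we get $y^{(j)} = t_jS_j$ and $y^{(j+1)} = t_jS_{j+1}$. Comparing consecutive values of $j$ shows that the $t_j$ are all equal, and $y^* = w_0 = t_0C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult1}]
By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Matiyasevich}, $W$ is a projection of the set of solutions in natural numbers of a polynomial equation over $\BZ$. Introducing new unknowns for monomials, we may write $W$ as the projection onto the first $n$ coordinates of the set of $t \in \BN^m$ satisfying finitely many equations of the form
\begin{align}
q_0 + \sum_{i} q_it_i + \sum_{i,j} q_{ij}t_it_j = 0 \label{quadratic}
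\end{align}
with integer coefficients. Take $R = 2m$. Let $X$ be the set of tuples $(y_1^{(0)}, \ldots, y_n^{(0)}, S_0)$ arising from a grid and codes $y_i$ and $y_{ij}$ on it, for $1 \leq i, j \leq m$, which satisfy
\begin{align}
C &= S_0 + S_1 + \sum_{i=1}^m y_i^{(2i)}, \label{pack} \\
y_j^* &= y_j^{(0)} + y_j^{(1)} + \sum_{i=1}^m y_{ij}^{(2i)} \qquad \text{for } 1 \leq j \leq m, \label{product} \\
0 &= q_0S_0 + \sum_i q_iy_i^{(0)} + \sum_{i,j} q_{ij}y_{ij}^{(0)} \qquad \text{for each equation } \eqref{quadratic}. \label{linearized}
\end{align}
These equations are linear, so $X$ is existentially definable.

Suppose we have such a grid and codes, with ratio $S$ and values $t_i$ and $t_{ij}$. By Lemma \ref{gridlemma}, $y_j^* = t_jC$. Multiplying \eqref{pack} by $t_j$, subtracting \eqref{product}, and dividing by $S_0$ gives
\begin{align*}
\sum_{i=1}^m (t_it_j - t_{ij})S^{2i} = 0.
\end{align*}
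The first non-zero coefficient in this sum would have to be divisible by $S^2$, but $|t_it_j - t_{ij}| < S^2$. Hence $t_{ij} = t_it_j$ for all $i$ and $j$. Dividing \eqref{linearized} by $S_0$ now gives \eqref{quadratic}, so $(y_1^{(0)}, \ldots, y_n^{(0)})/S_0 = (t_1, \ldots, t_n)$ lies in $W$.

Conversely, let $t \in \BN^m$ satisfy the equations \eqref{quadratic}. Choose a power $S \geq k$ of $k$ which exceeds every $t_i$ and every $t_it_j$. Apply Proposition \ref{scalar}(b) with
\begin{align*}
c = 1 + S + \sum_{i=1}^m t_iS^{2i} \qquad \text{and} \qquad U = S^R,
\end{align*}
and put $S_j = S^jE$ and $B_j = S^jB$. Since $c \equiv 1 + S \pmod{S^2}$, this is a grid, with $C_j = S^jC$. Every integer $0 \leq s < S$ is the value of a code, with $v_j = sS^jB$ and $w_j = sS^jC$. The codes with values $t_i$ and $t_it_j$ satisfy \eqref{pack}, \eqref{product}, and \eqref{linearized}, so $(t_1E, \ldots, t_nE, E) \in X$. Thus $W = \{x/e : (x, e) \in X\}$.

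Finally, let $W \subseteq \BN$ be recursively enumerable but not recursive. A given $w \in \BN$ lies in $W$ if and only if $(we, e) \in X$ for some $e$. Writing $we$ as $e + \cdots + e$, this is an existential sentence computable from $w$.
\end{proof}

The denominator $e$ in Theorem \ref{mainresult1} cannot be removed, as the following example shows.

\begin{ex}
If a prime $p$ divides $k$ and $\ell$, then the set of squares is not existentially definable in $(\BN, +, V_k, V_\ell)$. Suppose that it is. Then it is the projection onto $y_1$ of a finite union of sets, each defined by linear equations and conditions of the form $V_k(y_i) = y_j$ or $V_\ell(y_i) = y_j$. Take a sequence of squares converging in $\BZ_p$ to an irrational number, together with solution vectors for them. Passing to a subsequence, we may assume that the vectors solve the same system, that they converge $p$-adically to a vector $\eta$, and that each coordinate is constant or tends to infinity.

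Let $\phi: \BQ_p \rightarrow \BQ$ be $\BQ$-linear with $\phi(1) = 0$ and $\phi(\eta_1) = 1$. Then $\phi(\eta)$ solves the homogeneous linear equations. A coordinate which is a value of $V_k$ or $V_\ell$ is constant or tends $p$-adically to $0$, so $\phi(\eta)$ vanishes there. A coordinate at which $\phi(\eta)$ does not vanish tends to infinity and has bounded $p$-adic valuation, so $V_k$ and $V_\ell$ are bounded on it. Hence for a sufficiently divisible $N \geq 1$, adding $N\phi(\eta)$ takes all but finitely many of our solutions to solutions. This gives infinitely many pairs of squares differing by $N$, which is impossible.
\end{ex}

\section{Restricting to Three Powers}
The number of variables in the previous section depends on the bases and on a universal Diophantine equation. For binary and decimal, and for similar pairs, a different construction needs only three numbers.

\begin{thm}\label{mainresult2}
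Let $k, m \geq 2$ be coprime and let $\ell = km$. Then no algorithm decides whether a given $k$-automatic subset of $\BN^3$ contains a triple of powers of $\ell$.
\end{thm}

This time we store data in trailing digits. After its trailing zeroes are removed, $\ell^a$ becomes $m^a$, whose low base $k$ digits can be prescribed almost freely. We store a word in the low digits of $m^g$, and arrange that $m^a$ ends in $1 + k^t + k^{t+s}$. The low digits of $\ell^{a+g}$ then show one copy of $m^g$, followed by two overlapping copies at distance $s$, in which an automaton can read an echo. The third power $\ell^{a+t}$ certifies that the first copy ends before the other two begin.

\begin{lemma}\label{kadic}
There is $N \geq 3$ with the following property. If $f \equiv 1 \pmod{k^N}$ and $J \geq 1$, then $m^n \equiv f \pmod{k^J}$ for all $n$ in some infinite arithmetic progression.
\end{lemma}

\begin{proof}
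Choose $n_0 \geq 1$ with $m^{n_0} \equiv 1 \pmod{k^2}$, let $q = \prod_{p \mid k} p^{v_p(m^{n_0} - 1)}$, and choose $N \geq 3$ with $q \mid k^N$. We may assume $J \geq N$. For each prime $p \mid k$ we have $p^2 \mid m^{n_0} - 1$, so lifting the exponent gives $v_p(m^{n_0n} - 1) = v_p(q) + v_p(n)$. Hence $m^{n_0}$ has order $k^J/q$ modulo $k^J$. This is the number of residues modulo $k^J$ which are congruent to $1$ modulo $q$, so each of them is a power of $m^{n_0}$.
\end{proof}

Baker's Theorem on linear forms in logarithms \cite[Theorem 3.1]{Baker} implies that there is a constant $\kappa$ with $|\ell^h - k^j| \geq \ell^h h^{-\kappa}$ for all $h \geq 2$ and $j \in \BZ$. We may therefore fix $h_0 \geq 2$ such that
\begin{align}
|\ell^h - k^j| > 4m^h \qquad \text{for all } h \geq h_0 \text{ and } j \in \BZ. \label{baker}
\end{align}

\begin{lemma}\label{thirdpower}
Let $(x, y, z) = (\ell^a, \ell^{a+g}, \ell^{a+t})$ with $g \geq 1$ and $t - g \geq h_0$. If there are powers $Y$ and $Z$ of $k$ with $|y - Y| < x$ and $|z - Z| < x$, then $\ell^g < k^t$.
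\end{lemma}

\begin{proof}
Put $h = t - g$. We have $|\ell^hY - Z| \leq \ell^h|Y - y| + |z - Z| < 2\ell^hx$ and $Y > y/2$, so $|\ell^h - Z/Y| < 4\ell^{h-g}$. By \eqref{baker}, $m^h < \ell^{h-g}$, and so $\ell^g < k^h < k^t$.
\end{proof}

Fix $N$ as in Lemma \ref{kadic}, and let $\CL$ be a regular language as in Lemma \ref{echolemma}.

\begin{defn}
Given $(x, y, z) \in \BN^3$, write $K = V_k(z)$, $y_0 = y \bmod K$, and $y_1 = y - y_0$. Let $X_\CL$ be the set of triples with $y_0, y_1 > 0$ for which there is a power $K'$ of $k$ such that the following hold.
\begin{enumerate}[label=(X\arabic*)]
\item $0 < x < y$ and $z \geq \ell^{h_0}y$, and there are powers $Y$ and $Z$ of $k$ with $|y - Y| < x$ and $|z - Z| < x$.
\item $x \equiv V_k(x) + K + k^{Nw+1}K \pmod{K'}$ for some $w \geq 1$.
\item For some $T \geq 1$ and $e_0, \ldots, e_{T-1} \in \{0,1\}$,
\begin{align*}
\frac{y_0}{V_k(y_0)} \equiv \sum_{i < T} e_ik^{Ni} + k^{NT+2} \pmod{k^{NT+3}}.
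\end{align*}
\item For some word $(f_0, f_0') \cdots (f_{T'-1}, f_{T'-1}') \in \CL$ and some $f_{T'}' \in \{0,1\}$, we have $K' = k^{NT'+3}V_k(y_1)$ and
\begin{align*}
\frac{y_1}{V_k(y_1)} \equiv \sum_{i < T'} f_ik^{Ni} + \sum_{i \leq T'} f_i'k^{Ni+1} + k^{NT'+2} \pmod{k^{NT'+3}}.
\end{align*}
\end{enumerate}
\end{defn}

In (X2), the term $k^{Nw+1}K$ is an arbitrary power of $k$ above $kK$ whose exponent is congruent to that of $kK$ modulo $N$. Conditions (X3) and (X4) say that the digits of $y_0$ and $y_1$, read from the right after the trailing zeroes, begin with words from given regular languages, and that $K'$ marks the end of the second word. No relation between $w$, $T$, and $T'$ is imposed. So $X_\CL$ is $k$-automatic, effectively in $\CL$.

\begin{lemma}\label{twowindows}
Suppose that $(x, y, z) = (\ell^a, \ell^{a+g}, \ell^{a+t})$ satisfies (X1) and (X2) for some power $K' \geq K$ of $k$. Then
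\begin{align*}
y_0 = k^{a+g}m^g \qquad \text{and} \qquad y_1 \equiv k^{a+t+g}(1 + k^{Nw+1})m^g \pmod{K'}.
\end{align*}
\end{lemma}

\begin{proof}
We have $V_k(x) = k^a$ and $K = k^{a+t}$. Multiplying (X2) by $\ell^g$ gives
\begin{align*}
y \equiv k^a\ell^g + K(1 + k^{Nw+1})\ell^g \pmod{K'}.
\end{align*}
By (X1) and Lemma \ref{thirdpower}, $k^a\ell^g < K$. Since $K \mid K'$, the first term is $y_0$, and the congruence for $y_1$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult2}]
By Lemma \ref{echolemma}, it is enough to show that $X_\CL$ contains a triple of powers of $\ell$ if and only if $\CL$ contains an echo. In both directions we use the following computation. If $w \geq 1$ and
\begin{align}
m^g \equiv \sum_{i < T} e_ik^{Ni} + k^{NT+2} \pmod{k^{NT+3}}, \label{stored}
\end{align}
then modulo $k^{NT+3}$ we have
\begin{align}
(1 + k^{Nw+1})m^g \equiv \sum_{i < T} e_ik^{Ni} + \sum_{w \leq i \leq T} e_{i-w}k^{Ni+1} + k^{NT+2}. \label{overlap}
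\end{align}
Since $N \geq 3$, the exponents on the right are distinct, so there are no carries.

Suppose that $(\ell^a, \ell^{a+g}, \ell^{a+t}) \in X_\CL$. By (X4), $K' > V_k(y_1) \geq K$, so Lemma \ref{twowindows} applies. It turns (X3) into \eqref{stored}. As $y_1$ is not divisible by $K'$ and $(1 + k^{Nw+1})m^g$ is prime to $k$, it also gives $V_k(y_1) = k^{a+t+g}$ and
\begin{align*}
y_1/V_k(y_1) \equiv (1 + k^{Nw+1})m^g \pmod{k^{NT'+3}}.
\end{align*}
So the right sides of (X4) and \eqref{overlap} have the same lowest $N\min\{T, T'\} + 3$ digits. Each has exactly one non-zero digit in a position congruent to $2$ modulo $N$, which forces $T = T'$. Comparing the other digits, we find that $f_i = e_i$ for all $i < T$, that $f_i' = 0$ for $i < w$, and that $f_i' = e_{i-w}$ for $i \geq w$. Thus the word of $\CL$ in (X4) is an echo.

Conversely, let $(e_0, e_0') \cdots (e_{T-1}, e_{T-1}') \in \CL$ be an echo with delay $w$. Since $e_0 = 1$, Lemma \ref{kadic} gives $g \geq 1$ satisfying \eqref{stored}. By Lemma \ref{kronecker}, choose $h \geq \max\{h_0, N\}$ and $j \in \BN$ with $|\ell^h/k^j - 1| < \ell^{-g}/2$. Put $t = g + h$ and $J = t + g + NT + 3$. By Lemma \ref{kadic},
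\begin{align*}
m^a \equiv 1 + k^t + k^{t + Nw + 1} \pmod{k^J}
\end{align*}
for all $a$ in an infinite arithmetic progression. For these $a$, the triple $(x, y, z) = (\ell^a, \ell^{a+g}, \ell^{a+t})$ satisfies (X2) with $K' = k^{a+J}$. By Lemma \ref{kronecker}, we may choose such an $a$ for which some power $Z \geq k^j$ of $k$ satisfies $|Z/z - 1| < \ell^{-t}/2$, that is, $|z - Z| < x/2$. With $Y = Z/k^j$, we have
\begin{align*}
|y - Y| \leq y\left|1 - \frac{\ell^h}{k^j}\right| + \frac{|z - Z|}{k^j} < \frac{x}{2} + \frac{x}{2},
\end{align*}
so (X1) holds. Now Lemma \ref{twowindows} shows that $y_0, y_1 > 0$ and $V_k(y_1) = k^{a+t+g}$. Together with \eqref{stored} and \eqref{overlap}, it gives (X3) and (X4) with $T' = T$. Hence $(x, y, z) \in X_\CL$.
\end{proof}

\section{Extending Undecidability to $F$-automata}
\begin{thm}\label{mainresult3}
Let $F, G \in M_{d \times d}(\BZ)$ be such that:
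\begin{itemize}
\item $F$ and $G$ are simultaneously diagonalizable over $\BC$.
\item Every eigenvalue of $F$ has modulus $\lambda > 1$, every eigenvalue of $G$ has modulus $\mu > 1$, and $\det(F^m - G^n) \neq 0$ for all $m, n \geq 1$.
\item $F\BZ^d + G\BZ^d \neq \BZ^d$.
\end{itemize}
Then there exist $r \geq 1$ and a $G$-automatic set $Y \subseteq (\BZ^d)^r$ such that no algorithm decides whether a given $F$-automatic subset of $(\BZ^d)^r$ meets $Y$.
\end{thm}

The argument of Section 3 does not carry over, because we lose Lemma \ref{kronecker}. Even for Gaussian bases $\alpha$ and $\beta$, the quotients $\beta^n/\alpha^b$ are not known to be dense in $\BC$; this is why Hansel and Safer needed the four exponentials conjecture (see \cite{BFY}). So we cannot prescribe the leading digits of a power. We can, however, move these quotients along a curve through $1$, and this lets us prescribe one bit in each block of digits. A gauge will then certify that a multiple of $\beta^n$ is a shifted copy of it.

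We begin by passing to a number field.

\begin{lemma}\label{tofield}
Under the assumptions of Theorem \ref{mainresult3}, there are a number field $K$ with ring of integers $\CO$, a prime ideal $\mathfrak p$ of $\CO$, multiplicatively independent elements $\alpha, \beta \in \mathfrak p$, and an injective additive map $\iota: \CO \rightarrow \BZ^d$ with $\iota(\alpha x) = F\iota(x)$ and $\iota(\beta x) = G\iota(x)$. All conjugates of $\alpha$ have modulus $\lambda$, and all conjugates of $\beta$ have modulus $\mu$.
\end{lemma}

\begin{proof}
By the third assumption, $F$ and $G$ have a common non-zero left null vector modulo some prime $p$. So the polynomial $\det(sF + tG) \in \BZ[s, t]$ is divisible by $p$. It equals $\prod_i(\alpha_is + \beta_it)$, where $\alpha_i$ and $\beta_i$ are the eigenvalues of $F$ and $G$ on a common eigenbasis. Modulo a prime ideal above $p$ in the field generated by the eigenvalues, one of the factors must vanish. Let $\alpha$ and $\beta$ be its coefficients, let $K = \BQ(\alpha, \beta)$, and let $\mathfrak p$ be the intersection of that ideal with $\CO$. The conjugates of $\alpha$ and $\beta$ are eigenvalues of $F$ and $G$ respectively, and $\alpha^m \neq \beta^n$ by the second assumption.

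Choose a non-zero $v \in \CO^d$ with $Fv = \alpha v$ and $Gv = \beta v$, and let $\iota(x) = \mathrm{Tr}_{K/\BQ}(xv)$, with the trace taken in each coordinate. The two identities follow because $F$ and $G$ have integer entries. The kernel of $\iota$ on $K$ is stable under $\BQ[\alpha, \beta] = K$, and it is not all of $K$ because the trace form is non-degenerate. Hence it is zero.
\end{proof}

We call a subset of $\CO^r$ $\alpha$-automatic if it is automatic for multiplication by $\alpha$. Applying $\iota$ to digits and using Lemma \ref{closure}, we see that $\iota$ takes $\alpha$-automatic sets to $F$-automatic sets and $\beta$-automatic sets to $G$-automatic sets, effectively. So it is enough to prove the theorem for $\alpha$ and $\beta$ acting on $\CO$. By inserting zero digits, an $\alpha^i$-automatic set is $\alpha$-automatic, and similarly for $\beta$. We may therefore replace $\alpha$ and $\beta$ by powers, changing $\lambda$ and $\mu$ accordingly, and assume that $v_{\mathfrak p}(\alpha) = v_{\mathfrak p}(\beta) \geq 1$.

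Let $\delta = [K : \BQ]$ and $V = K \otimes \BR$. Give $V$ the Euclidean norm defined by $\|x\|^2 = \frac{1}{\delta}\sum_\sigma |\sigma(x)|^2$, where $\sigma$ runs over the complex embeddings of $K$. Then
\begin{align*}
\|1\| = 1, \qquad \|\alpha x\| = \lambda\|x\|, \qquad \|\beta x\| = \mu\|x\|, \qquad |\Nm(x)| \leq \|x\|^\delta,
\end{align*}
the last by the inequality of arithmetic and geometric means. In particular, $\|x\| \geq 1$ for all non-zero $x \in \CO$. Fix $\rho \geq 1$ such that every point of $V$ is within $\rho$ of $\CO$.

\begin{defn}
For $\gamma \in \{\alpha, \beta\}$, let $\CB_\gamma(n)$ be the set of values in base $\gamma$ of the words of length $n$ over $\{x \in \CO : \|x\| \leq \rho(1 + \|\gamma\|)\}$.
\end{defn}

\begin{lemma}\label{balls}
There is $\kappa \geq \rho$ such that $\|x\| \leq \kappa\|\gamma\|^n$ for all $x \in \CB_\gamma(n)$. If $n \geq 1$, then $\CB_\gamma(n)$ contains every $x \in \CO$ with $\|x\| \leq \rho\|\gamma\|^n$.
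\end{lemma}

\begin{proof}
The first claim follows by summing a geometric series. For the second, let $x_i$ be a nearest point of $\CO$ to $\gamma^{-i}x$ for $0 \leq i < n$, and let $x_n = 0$. Then $\|x_i - \gamma^{-i}x\| \leq \rho$ for all $i \leq n$. So each $x_i - \gamma x_{i+1}$ is an allowed digit, and $x = \sum_{i<n} \gamma^i(x_i - \gamma x_{i+1})$.
\end{proof}

By Lemma \ref{closure}, the following sets are $\gamma$-automatic: the set of powers of $\gamma$, the set of pairs $(x, \gamma^n)$ with $x \in \CB_\gamma(n)$, and the set of pairs $(x, \gamma^n)$ with $x \in \gamma^nU$, where $U \subseteq \CO$ is a fixed union of residue classes modulo a power of $\gamma$.

Call a relation on $\CO$ \textit{mixed} if it is a projection of the intersection of an $\alpha$-automatic set with a $\beta$-automatic set. Mixed relations are closed under conjunction and existential quantification.

\begin{lemma}\label{fieldgauge}
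There is a gauge $\CG$ such that $\{(\alpha^a, \alpha^b, \alpha^c) : (a, b, c) \in \CG\}$ is mixed.
\end{lemma}

\begin{proof}
The set $\CO \setminus \mathfrak p$ is a union of residue classes modulo $\alpha$, and also modulo $\beta$. If $\alpha^n(\CO \setminus \mathfrak p)$ meets $\beta^{n'}(\CO \setminus \mathfrak p)$, then $n = n'$ by comparing valuations. If $n = n'$ they do meet, at any element of least $\mathfrak p$-adic valuation in $\alpha^n\CO \cap \beta^n\CO$. So $\{(\alpha^n, \beta^n) : n \in \BN\}$ is mixed. In particular, the statement of the lemma is symmetric in $\alpha$ and $\beta$.

Let $\mathfrak g = \alpha\CO + \beta\CO$, so that $\mathfrak g^c = \alpha^c\CO + \beta^c\CO$ by unique factorization of ideals. If $\alpha\CO = \beta\CO$, then $\beta/\alpha$ is a unit whose conjugates have equal modulus. That modulus must be $1$, which makes $\beta/\alpha$ a root of unity and contradicts independence. By symmetry, we may thus assume that $\mathfrak g \neq \beta\CO$, so that $\nu = \Nm(\mathfrak g)^{1/\delta}$ is less than $\mu$.

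Let $\CG$ consist of the triples $a < b < c$ for which there is a non-zero
\begin{align*}
x \in \beta^a\CO \cap (\alpha^c\CO + \beta^c\CO) \cap \CB_\beta(b).
\end{align*}
This is a mixed condition on $(\alpha^a, \alpha^b, \alpha^c)$, so by Lemma \ref{iterate} it is enough to show that $\CG$ is a weak gauge. Given such an $x$, the element $x/\beta^a$ is non-zero and lies in $\mathfrak p^{c-a}$. Hence
\begin{align*}
2^{c-b} \leq |\Nm(x/\beta^a)| \leq (\kappa\mu^{b-a})^\delta \leq (\kappa\mu)^{\delta(b-a)},
\end{align*}
which gives the constant $\tau$. In the other direction, the ideal $\beta^a\mathfrak g^{c-a}$ is contained in $\beta^a\CO \cap \mathfrak g^c$ and has index $(\mu^a\nu^{c-a})^\delta$ in $\CO$. By Minkowski's Theorem it contains a non-zero $x$ with $\|x\| \leq \kappa_0\mu^a\nu^{c-a}$, where $\kappa_0 \geq 1$ depends only on $K$. Choose $M$ with $(\mu/\nu)^M \geq \kappa_0\nu$. If $b - a \geq M(c - b)$, then $\|x\| \leq \mu^b$, and so $x \in \CB_\beta(b)$.
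\end{proof}

Next we explain how to read a bit from a point of $V/\CO$. Let $\psi(x)$ be the distance from $x \in V$ to $\CO$. On a line segment, $\psi$ is the minimum of finitely many functions $\|x - y\|$, each taking every value at most twice, so $\psi$ is not constant there. The segments of length $1$ form a compact space modulo translation by $\CO$. Hence there is $0 < \eta < 1$ such that the maximum and minimum of $\psi$ on every such segment differ by at least $4\eta$. Fix an integer $N$ with
\begin{align}
\kappa\lambda^{-N} < \frac{\eta}{8} \qquad \text{and} \qquad \frac{2}{\lambda^N - 1} < \frac{\eta}{8}. \label{chooseN}
\end{align}

\begin{defn}
For $e \in \{0, 1\}$, let $\theta_e(x)$ be the distance from $\psi(x)$ to $e\eta + 2\eta\BZ$, and let $U_e = \{u \in \CO : \theta_e(\alpha^{-N}u) < \eta/4\}$. We say that $x \in \CO$ \textit{shows $e$ at position $n$} if $n > N$ and $x \in \alpha^{n-N}U_e + \CB_\alpha(n - N)$.
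\end{defn}

The functions $\theta_e$ are $1$-Lipschitz and $\CO$-periodic, with $\theta_0(0) = 0$ and $\theta_0 + \theta_1 = \eta$. Each $U_e$ is a union of residue classes modulo $\alpha^N$, so showing $e$ at position $n$ is an $\alpha$-automatic condition on $(x, \alpha^n)$.

\begin{lemma}\label{readbit}
Let $x \in \CO$ and $n > N$. If $x$ shows $e$ at position $n$, then $\theta_e(\alpha^{-n}x) < \eta/2$. If $\theta_e(\alpha^{-n}x) < \eta/8$, then $x$ shows $e$ at position $n$.
\end{lemma}

\begin{proof}
If $x - \alpha^{n-N}u \in \CB_\alpha(n - N)$, then $\|\alpha^{-n}x - \alpha^{-N}u\| \leq \kappa\lambda^{-N} < \eta/8$. By Lemma \ref{balls} at least one $u \in \CO$ has this property, namely a nearest point to $\alpha^{N-n}x$. Both claims follow since $\theta_e$ is $1$-Lipschitz.
\end{proof}

The following lemma takes the place of Kronecker's Theorem.

\begin{lemma}\label{writebits}
Let $e_0, \ldots, e_{T-1} \in \{0, 1\}$, put $e_i = 0$ for $i < 0$, and let $0 < \epsilon < 1$. There is $j \geq 1$ for which there exist $n, b \in \BN$, with $b$ arbitrarily large, such that $\xi = \beta^n\alpha^{-b}$ satisfies
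\begin{align}
\|\xi - 1\| < \epsilon \qquad \text{and} \qquad \theta_{e_{i-j}}(\alpha^{Ni}\xi) < \eta/8 \text{ for all integers } i < j + T. \label{written}
\end{align}
\end{lemma}

\begin{proof}
Let $H$ be the closure of $\alpha^\BZ\beta^\BZ$ in the Lie group $V^\times$. It lies in the closed subgroup of elements whose embeddings all have the same modulus, and in that subgroup $\alpha^\BZ$ is discrete and cocompact. So $H/\alpha^\BZ$ is a compact group topologically generated by $\beta$, and it is infinite by multiplicative independence. This has two consequences. First, $\{\beta^n : n \geq n_0\}$ is dense in $H/\alpha^\BZ$ for every $n_0$. Second, $H$ is a closed subgroup which is not discrete, so it contains a one-parameter subgroup $\phi(t) = \exp(t\omega)$ with $\omega \in V$ and $\|\omega\| = 1$.

Choose $0 < t^* < \epsilon/2$ such that $\|\phi'(t) - \omega\| \leq \eta$ on $[0, t^*]$. In particular, $\phi$ is $2$-Lipschitz there. Choose $j \geq 1$ with $\sum_{i \geq j} \lambda^{-Ni} \leq t^*$. We construct $t_i$ for $0 \leq i < j + T$ such that
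\begin{align*}
\theta_{e_{i-j}}(\alpha^{Ni}\phi(t_i)) = 0.
\end{align*}
For $i < j$ take $t_i = 0$, which works since $\alpha^{Ni} \in \CO$. For $i \geq j$, consider the path
\begin{align*}
s \mapsto \alpha^{Ni}\phi(t_{i-1} + s\lambda^{-Ni}), \qquad 0 \leq s \leq 1.
\end{align*}
For each $s$ it is within $\eta$ of $\alpha^{Ni}\phi(t_{i-1}) + s\lambda^{-Ni}\alpha^{Ni}\omega$, and these points form a segment of length $1$. So the values of $\psi$ on the path fill an interval of length at least $2\eta$, and both $\theta_0$ and $\theta_1$ vanish somewhere on it. This gives $t_i$ with $0 \leq t_i - t_{i-1} \leq \lambda^{-Ni}$. By the choice of $j$, we never leave $[0, t^*]$.

Let $t = t_{j+T-1}$. For $0 \leq i < j + T$ we have $0 \leq t - t_i \leq \lambda^{-Ni}/(\lambda^N - 1)$, and so
\begin{align*}
\theta_{e_{i-j}}(\alpha^{Ni}\phi(t)) \leq \frac{2}{\lambda^N - 1} < \frac{\eta}{8}.
\end{align*}
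Also $\|\phi(t) - 1\| < \epsilon$. Thus the conditions \eqref{written} with $i \geq 0$ define a non-empty open subset of $H$. It contains elements $\xi = \beta^n\alpha^{-b}$ with $n$ arbitrarily large, and then $b$ is large as well because $\mu^n\lambda^{-b} = \|\xi\| < 2$. The conditions with $i < 0$ hold automatically, since $\theta_0(\alpha^{Ni}\xi) \leq \|\alpha^{Ni}\xi\| < 2\lambda^{-N} < \eta/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult3}]
Let $\CG$ be the gauge of Lemma \ref{fieldgauge}, with constant $M$, and let $\CL$ be as in Lemma \ref{echolemma}. Consider the following conditions on $(P, Q, \alpha^a, \alpha^b, \alpha^c)$.
\begin{enumerate}[label=(\roman*)]
\item $P$ is a power of $\beta$, and $Q \in P\CO$.
\item $(a, b, c) \in \CG$, and $N \mid c - b$.
\item $P - \alpha^b$ and $Q - \alpha^c$ lie in $\CB_\alpha(a)$.
\item There is a word $(f_0, f_0')(f_1, f_1') \cdots$ in $(0,0)^*\CL$ such that, for each of its indices $i$, $Q$ shows $f_i$ and $P$ shows $f_i'$ at position $c - Ni$.
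\end{enumerate}
Conditions (i)--(iii) are mixed and do not depend on $\CL$. We claim that (iv) is $\alpha$-automatic, effectively in $\CL$. For a finite set $I \subseteq \BN$ contained in one residue class modulo $N$, write $\alpha^I = \sum_{n \in I} \alpha^n$. Since $\lambda^N > 2$, distinct subsets of the same class have distinct sums. A word as in (iv) determines four sets $I_{e,e'} = \{c - Ni : (f_i, f_i') = (e, e')\}$. The resulting tuples, consisting of $\alpha^c$ and the four sums $\alpha^{I_{e,e'}}$, are the values of a regular language. So are the pairs $(\alpha^n, \alpha^I)$ with $n \in I$. Condition (iv) says that there is such a tuple for which, whenever $n \equiv c \pmod N$ and $n \in I_{e,e'}$, $Q$ shows $e$ and $P$ shows $e'$ at position $n$. The claim now follows from Lemma \ref{closure}.

Consequently, there are a fixed $r$, a fixed $\beta$-automatic $Y \subseteq \CO^r$, and $\alpha$-automatic sets $X_\CL \subseteq \CO^r$ computable from $\CL$, such that $X_\CL$ meets $Y$ exactly when (i)--(iv) have a solution. It remains to show that this happens exactly when $\CL$ contains an echo.

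Suppose that we have a solution, and write $c - b = Nw$ with $w \geq 1$. Since $b - a \geq 2(c - b)$, we have $a + (c - b) \leq b - N$. By (iii), Lemma \ref{balls}, and \eqref{chooseN},
\begin{align*}
\|Q - \alpha^{Nw}P\| \leq \kappa\lambda^a(1 + \lambda^{c-b}) \leq 2\kappa\lambda^{b-N} < \frac{\lambda^b}{4} \qquad \text{and} \qquad \|P - \alpha^b\| < \frac{\lambda^b}{8}.
\end{align*}
Thus $Q - \alpha^{Nw}P$ is a multiple of $P$ with smaller norm than $P$. As $\|uP\| = \|u\|\|P\| \geq \|P\|$ for non-zero $u \in \CO$, we conclude that $Q = \alpha^{Nw}P$.

Let $x_i = \alpha^{Ni - c}P$. By Lemma \ref{readbit}, $\theta_{f_i'}(x_i) < \eta/2$. If $i \geq w$, then $x_i = \alpha^{N(i-w) - c}Q$, so also $\theta_{f_{i-w}}(x_i) < \eta/2$. Since $\theta_0 + \theta_1 = \eta$, this gives $f_i' = f_{i-w}$. If $i < w$, then $\theta_0(x_i) \leq \|x_i\| < 2\lambda^{-N} < \eta/2$, so $f_i' = 0$. Hence the word in (iv) is an echo, and deleting its initial letters $(0,0)$ leaves an echo in $\CL$.

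Conversely, let $(e_0, e_0') \cdots (e_{T-1}, e_{T-1}') \in \CL$ be an echo with delay $w$. Apply Lemma \ref{writebits} to its first track with $\epsilon = \lambda^{-(M+1)Nw}$, taking $b > MNw$ and $b > N(j + T)$. Put
\begin{align*}
P = \beta^n = \alpha^b\xi, \qquad Q = \alpha^{Nw}P, \qquad a = b - MNw, \qquad c = b + Nw.
\end{align*}
Then (i) and (ii) hold. We have $\|P - \alpha^b\| \leq \|Q - \alpha^c\| < \lambda^c\epsilon = \lambda^a$, so (iii) holds by Lemma \ref{balls}. Finally, $\alpha^{Ni - c}Q = \alpha^{Ni}\xi$ and $\alpha^{Ni - c}P = \alpha^{N(i-w)}\xi$. By \eqref{written} and Lemma \ref{readbit}, for $0 \leq i < j + T$, $Q$ shows $e_{i-j}$ and $P$ shows $e_{i-j-w}$ at position $c - Ni$. These pairs spell $(0,0)^j$ followed by our echo, so (iv) holds.
\end{proof}

\section{Examples and Applications}
We first record the classification announced in the introduction. The decidable cases are due to others, and the undecidable case is Theorem \ref{mainresult1}.

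\begin{cor}
Let $k, \ell \geq 2$. The existential theory of $(\BN, +, V_k, V_\ell)$ is decidable if and only if $k$ and $\ell$ are coprime or multiplicatively dependent.
\end{cor}

\begin{proof}
If $k$ and $\ell$ are multiplicatively dependent, they are powers of one integer $j$. The graphs of $V_k$ and $V_\ell$ are then $j$-automatic, so the whole theory is decidable \cite{BHMV}. If they are coprime, Nieuwveld \cite{Nieuwveld} proves that the existential theory of $(\BZ, <, +, V_k, V_\ell)$ is decidable, and the order lets us restrict variables to $\BN$. In all other cases Theorem \ref{mainresult1} applies.
\end{proof}

The existential theory of $(\BN, +, 10^\BN, 2^\BN)$ is decidable by \cite{KLNOW}. Strengthening only one of the two predicates can already destroy this.

\begin{cor}
The existential theory of $(\BN, +, V_{10}, 2^\BN)$ is undecidable.
\end{cor}

\begin{proof}
By Theorem \ref{mainresult1}, it is enough to define the graph of $V_2$ existentially. Let $x > 0$ and $K = 2^n$. We claim that $V_2(x) = K$ if and only if there are powers $y_1, y_2, y_3 > K$ of $2$ and a power $L$ of $10$ with
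\begin{align*}
x + y_1 + y_2 \equiv K + y_3 \equiv 5L \pmod{10L}.
\end{align*}
If these exist, then $v_2(x + y_1 + y_2) = v_2(L) = v_2(K + y_3) = n$, so $v_2(x) = n$. Conversely, suppose $v_2(x) = n$. Modulo $5^{n+1}$, every residue is a sum of two units, and $2$ is a primitive root. So we can choose the $y_i$ to make both sums divisible by $5^{n+1}$. They are then odd multiples of $5 \cdot 10^n$, and we take $L = 10^n$.
\end{proof}

The Cobham--Semenov Theorem makes it possible to test automatic sets in different bases for equality. There is no such test for inclusion.

\begin{cor}
Given a $2$-automatic set $X \subseteq \BN^3$ and a $10$-automatic set $Y \subseteq \BN^3$, it is decidable whether $X = Y$, but undecidable whether $Y \subseteq X$.
\end{cor}

\begin{proof}
Muchnik \cite{Muchnik} showed that one can decide whether an automatic set is Presburger definable. If $X$ is not, then $X \neq Y$ by Theorem \ref{cobham}. If it is, search for a Presburger formula defining it, turn this into a decimal automaton, and compare with $Y$. For inclusion, let $Y$ be the set of triples of powers of $10$ and apply Theorem \ref{mainresult2} to the complement of $X$.
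\end{proof}

Theorem \ref{mainresult3} applies to many of the pairs of bases in the conjecture of Hansel and Safer.

\begin{cor}
Let $p$ and $q$ be distinct positive integers with $\gcd(p^2 + 1, p - q) > 1$, for example distinct odd integers. Then for some $r$, it is undecidable whether a $(-p+i)$-automatic subset and a $(-q+i)$-automatic subset of $\BZ[i]^r$ intersect.
\end{cor}

\begin{proof}
Let $F$ and $G$ be multiplication by $-p+i$ and $-q+i$ on $\BZ[i] \cong \BZ^2$. They are simultaneously diagonalizable, and their eigenvalues have moduli $\sqrt{p^2+1}$ and $\sqrt{q^2+1}$. These moduli are multiplicatively independent \cite[Section 6]{Burnett}, so $\det(F^m - G^n) \neq 0$. The map $i \mapsto p$ identifies $\BZ[i]/(-p+i)$ with $\BZ/(p^2+1)\BZ$ and sends $-q+i$ to $p - q$. So $F\BZ^2 + G\BZ^2$ has index $\gcd(p^2+1, p-q) > 1$, and Theorem \ref{mainresult3} applies.
\end{proof}

\begin{rem}
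All three of our theorems use a common prime factor. For coprime $k$ and $\ell$, we do not know whether one can decide if an arbitrary $k$-automatic set meets an arbitrary $\ell$-automatic set. This is not covered by \cite{Nieuwveld}, which allows $V_k$ and $V_\ell$ but not arbitrary automata, and it includes Erd\H{o}s' conjecture as an instance. We also do not know whether Theorem \ref{mainresult2} holds with one or two powers in place of three.
\end{rem}

\end{document}
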